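\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\mathrm d}\newcommand{\ee}{\mathrm e}
\newcommand{\ma}{\mathsf a}\newcommand{\mc}{\mathsf c}\newcommand{\md}{\mathsf d}
\newcommand{\mh}{\mathsf h}\newcommand{\mk}{\mathsf k}\newcommand{\hf}{\mathfrak h}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
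\numberwithin{equation}{section}

\begin{document}

\title[Exact tails for the stochastic six-vertex model]{Exact tail asymptotics for the stochastic six-vertex model throughout the moderate deviations regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The height function of the stochastic six-vertex model with step initial condition has Tracy--Widom fluctuations of order $N^{1/3}$. Ghosal and Silva showed that deviations of size $\mh N^{1/3}$ follow the Tracy--Widom tails, on the logarithmic scale, for $\mh\le N^{1/6-\delta}$. We extend this to the whole moderate range $\mh=o(N^{2/3})$, and in that range we find both tail probabilities up to a factor $1+o(1)$. Our upper tail formula also holds for large deviations. For the lower tail, $N^{1/6}$ turns out to be the exact scale at which the ratio to the Tracy--Widom tail stops converging to one, and we compute the crossover.

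The lower tail is obtained by transporting a Hall--Littlewood contour integral onto the Gross--Witten--Wadia ensemble near its critical point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stochastic six-vertex model of Gwa and Spohn \cite{GwS} is a random family of up-right lattice paths in the quadrant, depending on two parameters $q,\kappa\in(0,1)$. Under the step initial condition, one path enters each row from the left and none enters from below. Let $\hf$ be the number of paths leaving the rectangle with $M$ columns and $N$ rows through its right side. The \emph{liquid region} is $\kappa<\nu<1/\kappa$, where $\nu=M/N$, and we keep $\nu$ in a compact subset of it. Borodin, Corwin and Gorin \cite[Theorem 1.2]{BCG} proved that along each fixed direction in this region
\begin{equation}\label{eq:BCG}
\lim_{N\to\infty}\P\left(\frac{\hf-\ma N}{\mc N^{1/3}}\ge -s\right)=F_{\rm GUE}(s),\qquad s\in\mathbb R,
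\end{equation}
with $\ma,\mc$ as in \eqref{eq:ac} below. The Tracy--Widom distribution $F_{\rm GUE}$ satisfies \cite{BBD,DIK}
\begin{equation}\label{eq:TW}
1-F_{\rm GUE}(\mh)\sim\frac{\ee^{-\frac43\mh^{3/2}}}{16\pi\mh^{3/2}},\qquad
F_{\rm GUE}(-\mh)\sim\frac{2^{1/24}\ee^{\zeta'(-1)}}{\mh^{1/8}}\,\ee^{-\frac1{12}\mh^3},\qquad \mh\to+\infty .
\end{equation}
Because of the sign in \eqref{eq:BCG}, small values of $\hf$ are called the upper tail and large values the lower tail.

How fast may $\mh$ grow with $N$ before \eqref{eq:TW} stops describing $\hf$? Ghosal and Silva \cite{GS} proved that the exponents in \eqref{eq:TW} are correct, up to factors $1\pm\varepsilon$, for $\mh_0\le\mh\le N^{1/6-\delta}$. Large deviations begin only at $\mh\asymp N^{2/3}$. Our first result covers everything in between.

\begin{mainthm}\label{thm:A}
For every $\varepsilon>0$ there is $\mh_0>0$ such that, whenever $\mh_0\le\mh\le N^{2/3}/\mh_0$,
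\begin{gather*}
\ee^{-(1+\varepsilon)\frac43\mh^{3/2}}\le\P\big(\hf\le\ma N-\mc\mh N^{1/3}\big)\le\ee^{-(1-\varepsilon)\frac43\mh^{3/2}},\\
\ee^{-(1+\varepsilon)\frac1{12}\mh^{3}}\le\P\big(\hf\ge\ma N+\mc\mh N^{1/3}\big)\le\ee^{-(1-\varepsilon)\frac1{12}\mh^{3}} .
\end{gather*}
\end{mainthm}

Theorem~\ref{thm:A} follows from our main result, which gives the probabilities themselves and not only their logarithms. For an integer $k$ we write
\begin{equation}\label{eq:xh}
x=\frac kN,\qquad \mh=\frac{|k-\ma N|}{\mc N^{1/3}} .
\end{equation}

\begin{mainthm}\label{thm:B}
Let $\Phi_\pm$ be the rate functions \eqref{eq:Phiplus} and \eqref{eq:Phiminus}. If $\mh\to\infty$ and $\mh=o(N^{2/3})$, then
\begin{align*}
\P(\hf\le k)&\sim\frac{1}{16\pi\mh^{3/2}}\,\ee^{-N\Phi_+(x)}&&\text{for }k<\ma N,\\
\P(\hf\ge k)&\sim\frac{\big(q\ee^{-N\Phi_-'(x)};q\big)_\infty}{(q;q)_\infty}\;\frac{2^{1/24}\ee^{\zeta'(-1)}}{\mh^{1/8}}\,\ee^{-N^2\Phi_-(x)}&&\text{for }k>\ma N .
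\end{align*}
\end{mainthm}

By Theorem~\ref{thm:A}, nothing happens to the logarithms of the tails at the scale $N^{1/6}$ reached in \cite{GS}. The lower tail probability itself, however, leaves its Tracy--Widom approximation exactly there.

\begin{mainthm}\label{thm:C}
Let $\mh\to\infty$. If $k<\ma N$ and $\mh=o(N^{4/15})$, then $\P(\hf\le k)\sim1-F_{\rm GUE}(\mh)$. If $k>\ma N$ and $\mh^2/(4\mc N^{1/3})\to\vartheta\in[0,\infty)$, then, with $\md$ as in \eqref{eq:d},
\[
\frac{\P(\hf\ge k)}{F_{\rm GUE}(-\mh)}=\frac{(q\ee^{-\vartheta};q)_\infty}{(q;q)_\infty}\,\ee^{-\md\vartheta^2}+o(1).
\]
\end{mainthm}

Before \cite{GS}, Landon and Sosoe \cite{LS} had bounded the upper tail from above with the optimal constant $4/3$, and Drillick and Haunschmid-Sibitz \cite{DH} had obtained one-sided bounds for both tails. At the other end of the range, Das, Liao and Mucciconi \cite{DLM} proved the large deviation principle for the lower tail. They did not treat the upper tail, whose ASEP counterpart is due to Das and Zhu \cite{DZ}. For the related $q$-PNG model, Cafasso, Mucciconi and Ruzza \cite{CMR} expanded the $q$-Laplace transform at a macroscopic distance from the edge, up to an undetermined constant factor, and showed that its rate function vanishes cubically at the edge. At zero temperature, we refer to \cite{BDMMZ} for moderate deviations and to \cite{BCMS} for precise large deviations in geometric last passage percolation.

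Like \cite{GS,DLM}, we start from an identity of Borodin \cite{Bor18}; see also \cite{BO}. We invert it exactly, in two ways. Its Schur case gives the upper tail through a saddle point computation. Its Hall--Littlewood case gives the lower tail as a contour integral of large dimension, with a complex weight and an interaction of the type studied in \cite{KKN}. To analyze this integral we use the change of variables method of Shcherbina \cite{Shc} and Bekerman, Figalli and Guionnet \cite{BFG}; complex potentials in the off-critical case are treated in \cite{GKL}. Our integral is nearly critical, since a gap is just opening in the support of its equilibrium measure. We therefore transport it to a model with the same singularity, the Gross--Witten--Wadia ensemble \cite{GW}. The transport map stays regular as the gap closes, so a single argument covers all moderate scales.

\section{Statement of precise results}

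\subsection{The stochastic six-vertex model}
Vertices of $\Z_{>0}^2$ are sampled in increasing order of the sum of their coordinates. A single path arriving from the left continues to the right with probability $\frac{1-\kappa}{1-q\kappa}$ and otherwise turns up. A single path arriving from below continues upwards with probability $q\frac{1-\kappa}{1-q\kappa}$ and otherwise turns right. If two paths arrive, one leaves in each direction. These are the weights of \cite{Bor18}, with $\kappa=q^{-1/2}u^{-1}$ in the parameters used there and in \cite{GS}. In the usual notation for the height function, $\hf=\hf(M+1,N)$. With $\nu=M/N$, set
\begin{equation}\label{eq:ac}
\ma=\frac{(1-\sqrt{\nu\kappa})^2}{1-\kappa},\qquad
\mc^3=\frac{(1-\sqrt{\nu\kappa})^2(\sqrt{\nu\kappa}-\kappa)^2}{\sqrt{\nu\kappa}\,(1-\kappa)^3},\qquad
z_c=-\frac{1-\sqrt{\nu\kappa}}{\sqrt{\nu\kappa}-\kappa}<0 .
\end{equation}

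\subsection{The rate functions}
Define
\[
S_x(z)=\log(1-z)-\nu\log(1-\kappa z)-x\log z,\qquad
\Lambda(z)=\frac z{z-1}+\frac{\nu\kappa z}{1-\kappa z},\qquad\varphi(v)=\Lambda(z_c\ee^v),
\]
so that $zS_x'(z)=\Lambda(z)-x$. The function $\varphi$ increases from $0$ to $\ma$ on $(-\infty,0]$ and decreases from $\ma$ to $1-\nu$ on $[0,\infty)$. With $\pi_1=\frac{1-\sqrt{\nu\kappa}}{1-\kappa}$ and $\pi_2=\sqrt{\kappa/\nu}\,\pi_1$, differentiation gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
\varphi(v)=\ma-\mc^3\big(v^2-\varphi_3v^3-\varphi_4v^4\big)+O(v^5),\\
\varphi_3=\pi_1+\pi_2-1,\qquad\varphi_4=\tfrac16-\tfrac34\varphi_3^2-\tfrac14(\pi_1-\pi_2)^2 .
\end{gathered}
\end{equation}
For $(1-\nu)_+<x<\ma$, let $v_-<0<v_+$ be the real solutions of $\varphi(v)=x$, and put
\begin{equation}\label{eq:Phiplus}
\Phi_+(x)=\int_{v_-}^{v_+}(\varphi(v)-x)\,\dd v,\qquad\tau=\ee^{v_--v_+}=\ee^{\Phi_+'(x)} .
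\end{equation}
For $\ma\le x\le1$, the limit
\begin{equation}\label{eq:Phiminus}
\Phi_-(x)=-\lim_{N\to\infty}N^{-2}\log\P\big(\hf(\lfloor\nu N\rfloor,N)\ge xN\big)
\end{equation}
exists and is given by a variational formula \cite{DLM}. We use this fact only to name $\Phi_-$. Near $x=\ma$ we construct the function independently, in \eqref{eq:Phi}.

\subsection{Tail asymptotics}
Fix $q,\kappa\in(0,1)$ and a compact set $K\subset(\kappa,1/\kappa)$, and recall \eqref{eq:xh}.

\begin{theorem}[Upper tail]\label{thm:upper}
For every $\delta>0$ there is $\mh_0$ such that, uniformly for $\nu\in K$, $(1-\nu)_++\delta\le x<\ma$ and $\mh\ge\mh_0$,
\begin{equation}\label{eq:upper}
\P(\hf\le k)=\frac{(q;q)_\infty}{(q\tau;q)_\infty}\;\frac{\ee^{-N\Phi_+(x)}}{2\pi N(1-\tau)^2\sqrt{|\varphi'(v_-)\varphi'(v_+)|}}\;\big(1+O(\mh^{-3/2})\big).
\end{equation}
\end{theorem}

\begin{theorem}[Lower tail]\label{thm:lower}
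The function $\Phi_-$ extends analytically to a neighborhood of $\ma$, and uniformly for $\nu\in K$,
\begin{gather}
\Phi_-(x)=\frac{(x-\ma)^3}{12\mc^3}+\frac{\md\,(x-\ma)^4}{16\mc^6}+O\big((x-\ma)^5\big),\label{eq:expansion}\\
\md=\frac{(\pi_1-\pi_2)^2}{4}-\frac{3(\pi_1+\pi_2-1)^2}{8}-\frac1{12}-\sum_{j\ge1}\frac{q^j}{(1-q^j)^2}.\label{eq:d}
\end{gather}
For every $\varepsilon>0$ there is $\mh_0$ such that, for $\nu\in K$, $k>\ma N$ and $\mh_0\le\mh\le N^{2/3}/\mh_0$,
\begin{equation}\label{eq:lower}
\P(\hf\ge k)=\frac{\big(q\ee^{-N\Phi_-'(x)};q\big)_\infty}{(q;q)_\infty}\;\frac{2^{1/24}\ee^{\zeta'(-1)}}{\mh^{1/8}}\,\ee^{-N^2\Phi_-(x)}\,(1+\mathsf R),\qquad|\mathsf R|\le\varepsilon .
\end{equation}
\end{theorem}

Theorem~\ref{thm:upper} includes large deviations. Theorem~\ref{thm:lower} enters that regime only for small $x-\ma$, and we do not determine the lower tail prefactor at a general fixed $x\in(\ma,1)$.

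\subsection{Outline of the proof and organization of the paper}
Section~\ref{sec:ABC} deduces Theorems~\ref{thm:A}--\ref{thm:C}. Section~\ref{sec:exact} derives the two exact formulas, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The rest concerns the lower tail. Section~\ref{sec:model} studies the model ensemble and can be read on its own. Section~\ref{sec:transport} constructs the transport map, Section~\ref{sec:rate} expands the rate function, and Section~\ref{sec:final} proves Theorem~\ref{thm:lower}.

\subsection{Basic notations}
We write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$ and use Euler's expansions
\begin{equation}\label{eq:euler}
\frac1{(s;q)_\infty}=\sum_{j\ge0}\frac{s^j}{(q;q)_j},\qquad(qs;q)_\infty=\sum_{j\ge0}e_js^j,\quad e_j=\frac{(-1)^jq^{j(j+1)/2}}{(q;q)_j}.
\end{equation}
The unit circle is $\T$, and closed contours are positively oriented. For a measure $\xi$ we write $\xi(G)=\int G\,\dd\xi$ and $L(\xi,\xi)=\iint L\,\dd\xi\,\dd\xi$. The covariance $\Cov$ is complex bilinear. Positive constants $c,C$ may change from line to line.

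\section{Proof of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:ABC}

Assume Theorems~\ref{thm:upper} and~\ref{thm:lower}, and note that $|x-\ma|=\mc\mh N^{-2/3}$. By \eqref{eq:taylor}, as $x\uparrow\ma$,
\[
v_+-v_-=2\sqrt{(\ma-x)/\mc^3}\,\big(1+O(\ma-x)\big),\qquad|\varphi'(v_\pm)|\sim2\sqrt{\mc^3(\ma-x)} .
\]
So the prefactor in \eqref{eq:upper} is asymptotic to $1/(16\pi\mh^{3/2})$. Together with \eqref{eq:lower} this proves Theorem~\ref{thm:B}. Moreover
\begin{gather*}
N\Phi_+(x)=\frac43\mh^{3/2}+O\Big(\frac{\mh^{5/2}}{N^{2/3}}\Big),\qquad N\Phi_-'(x)\sim\frac{\mh^2}{4\mc N^{1/3}},\\
N^2\Phi_-(x)=\frac{\mh^3}{12}+\md\Big(\frac{\mh^2}{4\mc N^{1/3}}\Big)^2+O\Big(\frac{\mh^5}{N^{4/3}}\Big).
\end{gather*}
Comparison with \eqref{eq:TW} gives Theorem~\ref{thm:C}. Theorem~\ref{thm:A} follows by taking logarithms: the first factor in \eqref{eq:lower} lies between $1$ and $1/(q;q)_\infty$, and rounding a threshold to an integer changes $\mh$ by $O(N^{-1/3})$. \qed

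\begin{remark}
The range in Theorem~\ref{thm:A} is optimal. The function $d\mapsto\Phi_+(\ma-d^2)$ is analytic, also at $d=0$, and its derivative is unbounded as $x\downarrow(1-\nu)_+$. Hence it differs from $\frac43d^3\mc^{-3/2}$ for all small $d>0$, and the constant $4/3$ fails at $\mh=\delta N^{2/3}$ for every small fixed $\delta$. By \eqref{eq:expansion} the same holds for $1/12$ when $\md\ne0$, which excludes at most one $q$ for given $\kappa,\nu$.
\end{remark}

\section{Exact formulas for the tail probabilities}\label{sec:exact}

Let $\lambda$ follow the Macdonald measure with specializations $1^N,\kappa^M$ and parameters $(\tilde q,q)$, where $\tilde q\in[0,1)$ is arbitrary. Borodin \cite[Example 4.3 and Corollary 4.4]{Bor18} proved the polynomial identity
\begin{equation}\label{eq:Borodin}
\E\,(z;q)_{\hf}=\E\prod_{i=1}^N\big(1-z\tilde q^{\lambda_i}q^{N-i}\big).
\end{equation}

\subsection{The upper tail}
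For $\tilde q=q$ the measure is a Schur measure. The set $\{\lambda_i+N-i\}_{i\le N}$ is then a Meixner ensemble, shifted by and including the $N-M$ lowest sites when $M<N$; see \cite{BO}. Its complement $\mathcal X^\circ$ in $\Z_{\ge0}$ is determinantal, and its kernel is an orthogonal projection. With $\rho(j)=\P(j\in\mathcal X^\circ)$, Hadamard's inequality therefore gives
\begin{equation}\label{eq:hadamard}
\P(A\subset\mathcal X^\circ)\le\prod_{j\in A}\rho(j)\qquad\text{for finite }A .
\end{equation}

\begin{prop}\label{prop:upperexact}
Let $R_j=\E\big[\mathbf 1_{j\in\mathcal X^\circ}\prod_{i\in\mathcal X^\circ\setminus\{j\}}(1-q^{i-j})^{-1}\big]$. Then
\[
\P(\hf\le k)=\sum_{j=0}^k\frac{(q;q)_\infty}{(q;q)_{k-j}}R_j .
\]
\end{prop}

\begin{proof}
Put $z=q^{-j}$ in \eqref{eq:Borodin} and divide by $(q^{-j};q)_j$. The right side becomes $(q;q)_\infty R_j$. The left side becomes $\sum_{m\le j}e_{j-m}\P(\hf=m)$. Thus $(q;q)_\infty\sum_jR_js^j=(qs;q)_\infty\,\E s^{\hf}$. Divide by $(s;q)_\infty$ and use \eqref{eq:euler}.
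\end{proof}

\subsection{The lower tail}
Set $V_+(z)=-\nu\log(1-\kappa z)$, $V_-(z)=-\log(1-1/z)$, and
\[
V(z)=V_+(z)-V_+(qz)+V_-(z)-V_-(z/q).
\]
Call an analytic Jordan curve \emph{admissible} if it crosses each ray from the origin exactly once, transversally, and meets the positive axis in $(1,1/\kappa)$. Let $\chi\in\Z_{\ge0}$ be independent of $\hf$, with $\P(\chi\le j)=(q;q)_\infty/(q;q)_j$, and put
\[
Y_n=\P(\hf-\chi\ge N-n).
\]

\begin{prop}\label{prop:lowerexact}
For $n\ge0$,
\begin{equation}\label{eq:invert}
\P(\hf\ge N-n)=\frac1{(q;q)_\infty}\sum_{j=0}^ne_jY_{n-j},
\end{equation}
and for every admissible curve $\gamma$,
\begin{equation}\label{eq:integral}
Y_n=(q;q)_\infty\Big(\frac{1-\kappa}{1-q\kappa}\Big)^{MN}\frac1{n!}\oint_{\gamma^n}\frac{\prod_{i\ne j}(1-z_i/z_j)}{\prod_{i,j}(1-qz_i/z_j)}\prod_{i=1}^n\ee^{NV(z_i)}\frac{\dd z_i}{2\pi\ii z_i}.
\end{equation}
\end{prop}

\begin{proof}
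We have $\sum_nY_ns^n=(q;q)_\infty\,\E s^{N-\hf}/(s;q)_\infty$, which gives \eqref{eq:invert}.

For $\tilde q=0$ the right side of \eqref{eq:Borodin} is $\E\,(z;q)_{N-\ell(\lambda)}$. So $N-\hf$ is distributed as the length $\ell(\lambda)$ under the Hall--Littlewood measure $(\frac{1-\kappa}{1-q\kappa})^{MN}P_\lambda(1^N)Q_\lambda(\kappa^M)$. Suppose first that $\gamma$ is a circle centered at $0$. By the Cauchy identity,
\[
\prod_i\ee^{NV(z_i)}=\sum_{\lambda,\tilde\lambda}P_\lambda(z)Q_\lambda(\kappa^M)\,P_{\tilde\lambda}(z^{-1})Q_{\tilde\lambda}(1^N).
\]
The torus orthogonality relation \cite[Section VI.9]{Mac} reads
\[
\frac1{n!}\oint P_\lambda(z)P_{\tilde\lambda}(z^{-1})\frac{\prod_{i\ne j}(1-z_i/z_j)}{\prod_{i,j}(1-qz_i/z_j)}\prod_i\frac{\dd z_i}{2\pi\ii z_i}=\frac{\delta_{\lambda\tilde\lambda}\,\mathbf 1_{\ell(\lambda)\le n}}{b_\lambda\,(q;q)_{n-\ell(\lambda)}},\qquad Q_\lambda=b_\lambda P_\lambda .
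\]
This gives \eqref{eq:integral} for circles. Interpolating the radius linearly along each ray deforms the circle into any admissible $\gamma$, through admissible curves. Such curves avoid $0,1,1/\kappa$ and never contain both $z$ and $qz$, so the integral does not change.
\end{proof}

\section{Asymptotic analysis of the upper tail}\label{sec:upper}

We prove Theorem~\ref{thm:upper}. Let $T_q(k)$ be the sum in Proposition~\ref{prop:upperexact} with $R_j$ replaced by $\rho(j)$. Put $d=\sqrt{\ma-x}$, so that $Nd^3\asymp\mh^{3/2}$, $1-\tau\asymp d$ and $|\varphi'(v_\pm)|\asymp d$.

\smallskip\noindent\emph{Step 1. A double integral.}
Okounkov's formula \cite{Ok} for the correlation kernel of a Schur measure gives
\[
\rho(j)=\sum_{m=0}^j\oint\ee^{NS_{m/N}(z)}\frac{\dd z}{2\pi\ii z}\oint\ee^{-NS_{m/N}(w)}\frac{\dd w}{2\pi\ii w},
\]
where the $z$-contour encloses $0$ but not $1/\kappa$, and the $w$-contour encloses $0$ and $1$. With $y_\pm=|z_c|\ee^{v_\pm}$ we choose
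\[
1/z=\kappa-(\kappa+1/y_-)\ee^{-\ii\phi_-},\qquad w=1-(1+y_+)\ee^{\ii\phi_+},\qquad\phi_\pm\in[-\pi,\pi].
\]
Then $|z|\le y_-$ and $|w|\ge y_+$, so $|z/w|\le\tau<1$. Summing with \eqref{eq:euler}, we get
\begin{equation}\label{eq:Tq}
T_q(k)=\oint\!\!\oint\ee^{N(S_x(z)-S_x(w))}\,\Omega(z/w)\,\frac{\dd z}{2\pi\ii z}\frac{\dd w}{2\pi\ii w},\qquad\Omega(s)=\frac{(q;q)_\infty}{(1-s)^2(qs;q)_\infty}.
\end{equation}

\smallskip\noindent\emph{Step 2. The saddle point.}
On these contours, up to additive constants,
\[
\re S_x(z)=\log|1/z-1|+(\nu+x-1)\log|1/z|,\qquad-\re S_x(w)=x\log|w|+\nu\log|1-\kappa w| .
\]
The coefficients are positive and each squared modulus is affine in $\cos\phi_\mp$. So these functions are concave in $\cos\phi_\mp$, and lie below their tangents at $\cos\phi_\mp=1$. The points $\phi_\pm=0$ are saddle points. Writing $\Psi=S_x(z)-S_x(w)+\Phi_+(x)$, we conclude that
\[
\re\Psi\le-\sum_\pm B_\pm(1-\cos\phi_\pm)\ \text{ everywhere},\qquad\Psi=-\frac12\sum_\pm B_\pm\phi_\pm^2+\Psi_3+O(|\phi|^4)\ \text{ near }0 .
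\]
Here $\Psi_3$ is a cubic form with bounded coefficients, $B_\pm=b_\pm^2|\varphi'(v_\pm)|\asymp d$, and $b_-,b_+>0$ are the values of $\frac{\dd z}{\ii z\,\dd\phi_-}$, $\frac{\dd w}{\ii w\,\dd\phi_+}$ at $0$.

The Taylor coefficients of $\Omega$ are nonnegative, so $|\Omega^{(j)}(z/w)|\le C\Omega(\tau)d^{-j}$ for $j\le2$. The amplitude in \eqref{eq:Tq} is thus $(2\pi)^{-2}b_-b_+\Omega(\tau)(1+a_1+O(|\phi|^2/d^2))$, with a linear form $a_1=O(|\phi|/d)$. Expand $\ee^{N\Psi}$ to first order around its Gaussian part. The odd terms $N\Psi_3$ and $a_1$ integrate to zero. The remainder is bounded by
\[
C\ee^{-cNd|\phi|^2}\big(N|\phi|^4/d+N^2|\phi|^6+|\phi|^2/d^2\big),
\]
and contributes a relative error $O(1/(Nd^3))$. Hence $T_q(k)$ is given by the right side of \eqref{eq:upper}. The same computation applies to $T_0(k)=\sum_{j\le k}\rho(j)$.

\smallskip\noindent\emph{Step 3. From $\rho(j)$ to $R_j$.}
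For $i\ne j$ and $j\le k$ we have $|(1-q^{i-j})^{-1}-1|\le\min(1,q^{i-k})/(1-q)$. Expanding the product in $R_j$ and using \eqref{eq:hadamard},
\[
|R_j-\rho(j)|\le\rho(j)(\ee^\eta-1),\qquad\eta=\frac1{1-q}\sum_{i\ge0}\min(1,q^{i-k})\rho(i).
\]
Split the sum at $k'=\lfloor(k+\ma N)/2\rfloor$. By Step 2, $\eta\le C(T_0(k')+q^{k'-k})=O(\mh^{-3/2})$. The weights in Proposition~\ref{prop:upperexact} are positive, so $\P(\hf\le k)=T_q(k)(1+O(\mh^{-3/2}))$. \qed

\section{The model ensemble}\label{sec:model}

The Gross--Witten--Wadia ensemble is the probability measure on $\T^n$ given by
\begin{equation}\label{eq:GWW}
\frac1{n!\,D_n(t)}\prod_{i<j}|u_i-u_j|^2\prod_j\ee^{t(u_j+1/u_j)}\frac{\dd u_j}{2\pi\ii u_j},\qquad D_n(t)=\det[I_{a-b}(2t)]_{a,b=1}^n,
\end{equation}
where $I_m$ is the modified Bessel function. We assume $g=2t/n\ge1$ and put $\omega=1-1/g$. The following facts are classical \cite{GW,Joh}. The equilibrium measure $\mu_\omega$ is supported on the arc $\{\ee^{\ii\theta}:\cos^2\frac\theta2\ge\omega\}$, where it equals $y_\omega(u)\frac{\dd u}{2\pi\ii u}$ with
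\begin{equation}\label{eq:yomega}
y_\omega(u)=\frac{g(1+u)^2}{2u}\Big(1-\frac{4\omega u}{(1+u)^2}\Big)^{1/2}=1+\frac g2\Big(u+\frac1u\Big)-\frac{g\omega^2u}{(1+u)^2}+O(\omega^3).
\end{equation}
The root is cut along the complementary arc, which we call the gap, and the expansion is locally uniform away from $u=-1$. For $|z|<1$,
\begin{equation}\label{eq:moments}
1+2\sum_{m\ge1}\mu_\omega(u^m)z^m=y_\omega(z)+\frac g2\Big(z-\frac1z\Big).
\end{equation}
In particular $\mu_\omega(\re u)=(1+\omega)/2$. With $\mk_0(u,v)=\log|u-v|^2$, the function $\int\mk_0(u,v)\dd\mu_\omega(v)+g\re u$ is constant on the support, and
\[
\tfrac12\mk_0(\mu_\omega,\mu_\omega)+g\mu_\omega(\re u)=E_0(g):=g-\tfrac12\log g-\tfrac34 .
\]

A sequence of pairs $(n,t)$ is called \emph{critical} if $n\to\infty$, $0\le\omega\to0$, and $n^{2/3}\omega$ tends either to $0$ or to $\infty$. All limits in this section are along critical sequences.

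\subsection{The partition function}
Let $\mathcal D=\log D_n(t)-n^2E_0(2t/n)$. If $n^{2/3}\omega\to0$, then $n^2E_0(g)-t^2=O(n^2\omega^3)\to0$, and the theorem of Baik, Deift and Johansson \cite{BDJ} that $\ee^{-t^2}D_n(t)\to F_{\rm GUE}(0)$ gives
\begin{equation}\label{eq:BDJ}
\ee^{\mathcal D}\to F_{\rm GUE}(0).
\end{equation}
The other case is close to the computations in \cite{BBD}, from which we take the idea of summing upwards from $n=0$. We give a direct proof by a maximum principle.

\begin{lemma}\label{lem:D}
If $n^{2/3}\omega\to\infty$, then $\ee^{\mathcal D}\sim\ee^{\zeta'(-1)}(n^{2/3}\omega)^{-1/8}$.
\end{lemma}

\begin{proof}
Let $r_0=D_0=1$ and $r_j=\det[I_{a-b+1}(2t)]_{a,b=1}^j/D_j$. Up to sign these are the Verblunsky coefficients of the weight. For $j\ge1$ they lie in $(0,1)$, because by Cauchy--Binet the numerator is $\sum_{\ell(\lambda)\le j}s_\lambda s_{\lambda+1^j}$ at a Plancherel specialization. They satisfy the Szeg\H o relation and the discrete Painlev\'e II equation \cite{PS,Bor03}:
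\begin{equation}\label{eq:dP}
\frac{D_{j+1}D_{j-1}}{D_j^2}=1-r_j^2,\qquad\frac{r_{j+1}+r_{j-1}}{2r_j}=\beta_j(r_j),\quad\beta_j(s)=\frac j{2t(1-s^2)} .
\end{equation}
Write $m=2t-j$, let $\Delta$ be the second difference in $j$, and put $\mathcal Mz_j=1+\Delta z_j/(2z_j)$.

\smallskip\noindent\emph{Upper barrier.} Let $z_j^2=1-\frac j{2t}(1-16m^{-2})$ for $0\le j\le j_*$, where $j_*$ is the first index with $m\le4$. At both ends $z_j\ge1\ge r_j$. In between, $16m^{-2}\le z_j^2<1$ and $\Delta(z_j^2)\le16\Delta(m^{-2})\le112m^{-4}$. By concavity of the square root,
\[
\mathcal Mz_j\le1+\frac{\Delta(z_j^2)}{4z_j^2}\le1+2m^{-2}<\beta_j(z_j).
\]
At a maximum of $r_j/z_j$ exceeding $1$ we would have $\beta_j(z_j)<\beta_j(r_j)=\mathcal Mr_j\le\mathcal Mz_j$. Hence $r_j\le z_j$.

\smallskip\noindent\emph{Lower barrier.} Now let $z_j=\sqrt{m/2t}\,\ee^{-(m_0/m)^3}$ for $m>0$ and $z_j=0$ otherwise, where $m_0=Bt^{1/3}$. For $1\le j<2t$,
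\[
1-\beta_j(z_j)\ge\frac m{2t}\big(1-\ee^{-2(m_0/m)^3}\big)>0 .
\]
The function $\sqrt s\,\ee^{-s^{-3}}\mathbf 1_{s>0}$ is convex on $(-\infty,2s_0]$ for some $s_0>0$. So for large $t$ we have $\mathcal Mz_j\ge1$ when $m\le s_0m_0$. When $m>s_0m_0$ we have $\mathcal Mz_j\ge1-Cm^{-2}$ and $1-\beta_j(z_j)\ge cB^3m^{-2}$, with absolute constants. For large $B$, therefore, $\mathcal Mz_j\ge\beta_j(z_j)$ for all $1\le j<2t$. Considering a maximum of $z_j/r_j$ gives $z_j\le r_j$.

\smallskip\noindent\emph{Increments.} Let $\epsilon_j=r_j-\sqrt{m/2t}$. For $m\ge t^{1/3}$ the barriers give $r_j\asymp\sqrt{m/t}$ and $\epsilon_j=O(r_jt/m^3)$. Also $\Delta\epsilon_j=O(r_j/m^2)$. This is immediate for $j\le t$, and for $j>t$ it follows from \eqref{eq:dP}, since $\beta_j(r_j)-1=(r_j^2-m/2t)/(1-r_j^2)$. For $m\ge4t^{1/3}$ take $l=\lceil\sqrt{t/m}\,\rceil\le m/2$ in the inequality
\[
|\epsilon_{j+1}-\epsilon_j|\le\frac2l\max_{j\le i\le j+l}|\epsilon_i|+l\max_{j<i<j+l}|\Delta\epsilon_i| .
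\]
It yields $\log(r_{j+1}/r_j)=-\frac1{2m}+O(t^{1/2}m^{-5/2})$.

\smallskip\noindent\emph{Summation.} Put $a_j=\log D_j+\frac12\log r_j$. By \eqref{eq:dP}, for $1\le j<n$,
\[
\Delta a_j=\log\frac j{2t}-\log\cosh\Big(\frac12\log\frac{r_{j+1}}{r_{j-1}}\Big)=\log\frac j{2t}-\frac1{8m^2}+O(t^{1/2}m^{-7/2}).
\]
Further, $a_0=0$ and $a_1=\frac12\log(I_0(2t)I_1(2t))=2t-\frac12\log(4\pi t)-\frac1{16t}+O(t^{-2})$. Insert these into $a_n=na_1+\sum_{j=1}^{n-1}(n-j)\Delta a_j$. Since $n-j\le m$, the errors add up to $O(t^{1/2}(2t-n)^{-3/2})=o(1)$. The expansion of the Barnes $G$-function and comparison with an integral give
\begin{align*}
\sum_{j=1}^{n-1}(n-j)\log j&=\frac{n^2}2\log n-\frac{3n^2}4+\frac n2\log2\pi-\frac{\log n}{12}+\zeta'(-1)+o(1),\\
\sum_{j=1}^{n-1}\frac{n-j}{(2t-j)^2}&=-\log\omega-\frac n{2t}+o(1).
\end{align*}
Thus $a_n=n^2E_0(g)+\zeta'(-1)-\frac1{12}\log n+\frac18\log\omega+o(1)$. Finally subtract $\frac12\log r_n=\frac14\log\omega+o(1)$.
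\end{proof}

\subsection{Linear statistics}
Let $p_m=\sum_ju_j^m$, $\xi=\sum_j\delta_{u_j}-n\mu_\omega$ and $\xi_m=\xi(u^m)$. Replace the weight in \eqref{eq:GWW} by an arbitrary positive continuous one. The points are then determinantal, with kernel the orthogonal projection $\Pi$ onto polynomials of degree less than $n$. The operator $(1-\Pi)u^m\Pi$ is a contraction of rank at most $|m|$, so, as in \cite{BD},
\begin{equation}\label{eq:var}
\E|p_m-\E p_m|^2=\|(1-\Pi)u^m\Pi\|_{\rm HS}^2\le|m| .
\end{equation}
The second derivative of the log-Laplace transform of $\re p_m$ or $\im p_m$ is a variance for another such weight. Hence these variables are sub-Gaussian with variance proxy $|m|$, and for every weight
\begin{equation}\label{eq:subg}
\E\exp\big(|p_m-\E p_m|^2/(8|m|)\big)\le\sqrt2,\qquad m\ne0 .
\end{equation}

Next, multiply the weight in \eqref{eq:GWW} by $\ee^G$, where $G=\sum_{0<|j|\le d}G_ju^j$ is real on $\T$. Integration by parts along $\sum_ju_j^{m+1}\partial_{u_j}$ gives the loop equations: for $m\ge1$ and $l\in\Z$,
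\begin{equation}\label{eq:loop}
\begin{gathered}
\E\,\mathcal L_m=0,\qquad\Cov(p_l,\mathcal L_m)=-l\,\E p_{l+m},\\
\mathcal L_m=\sum_{j=1}^{m-1}p_jp_{m-j}+np_m+t(p_{m+1}-p_{m-1})+\sum_jjG_jp_{m+j}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:mean}
Under \eqref{eq:GWW}, $\sup_{m\ge1}r^m|\E\xi_m|\to0$ for every $r\in(0,1)$.
\end{lemma}

\begin{proof}
We have $\partial_t\mathcal D=2\E\xi_1$, and $\partial_t^2\mathcal D=\Var(p_1+p_{-1})-2/g^2$ is bounded by \eqref{eq:var}. By \eqref{eq:BDJ} and Lemma~\ref{lem:D}, $\mathcal D(t+s)-\mathcal D(t)\to0$ for each fixed $s>0$. Taylor's formula gives $\limsup|\E\xi_1|\le Cs$ for every $s$, so $\E\xi_1\to0$.

Let $\Xi(z)=2\sum_{m\ge1}\xi_mz^m$. Summing $z^m\,\E\mathcal L_m=0$ with $G=0$ and using \eqref{eq:moments}, we get
\[
\E\big(ny_\omega(z)+\Xi(z)\big)^2=n^2+2tn\Big(z+\frac1z\Big)+t^2\Big(z-\frac1z\Big)^2+4t\,\E p_1=n^2y_\omega(z)^2+4t\,\E\xi_1 .
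\]
On $|z|\le r$, both $1/y_\omega$ and $\Cov(\Xi,\Xi)$ are bounded. So $(1+\E\Xi/(ny_\omega))^2=1+o(1/n)$ there. The function $\E\Xi/(ny_\omega)$ is continuous and vanishes at $0$, hence it is $o(1/n)$. Thus $\E\Xi\to0$ uniformly on $|z|=r$, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{lemma}\label{lem:laplace}
Fix $d$ and let $Q(G)=\sum_{m\ge1}m|G_m|^2$. Under \eqref{eq:GWW}, $\log\E\ee^{\xi(G)}\to Q(G)$ for each real $G$ of degree at most $d$. Moreover, uniformly over all such $G$,
\begin{equation}\label{eq:sharp}
\log\E\ee^{\xi(G)}\le(1+o(1))Q(G)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
First tilt by any sequence $G$ with $\|G\|_\infty=o(n)$, and let $C_{l,m}=\Cov(p_l,p_m)$ in the tilted ensemble. By \eqref{eq:var} the tilt moves each mean by $O(\|G\|_\infty)$. So for fixed $j$, Lemma~\ref{lem:mean} and \eqref{eq:moments} give
\[
t^{-1}\E p_j\to\delta_{j,1}+2\delta_{j,0}+\delta_{j,-1}.
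\]
The centered $p_j$ have bounded moments by \eqref{eq:subg}. Divide the second equation in \eqref{eq:loop} by $t$. For fixed $l$, any subsequential limit $(c_m)_{m\ge0}$ of $C_{l,m}+l\delta_{l+m,0}$ then satisfies
\[
c_0=0,\qquad c_{m+1}+2c_m+c_{m-1}=0\quad(m\ge1).
\]
Thus $c_m=(-1)^{m-1}mc_1$. But $c_m=O(\sqrt m)$ by \eqref{eq:var}, so $c_m\equiv0$. Hence $C_{l,m}\to|l|\delta_{l+m,0}$, where negative $m$ follow by conjugation.

Consequently, for any $\delta_n\to0$, the Hessian of $G\mapsto\log\E\ee^{\xi(G)}$ converges to that of $Q$ uniformly on $\|G\|_\infty\le\delta_nn$. The gradient at $0$ tends to $0$ by Lemma~\ref{lem:mean}. This proves the convergence, and \eqref{eq:sharp} on that ball.

For real $F$ of mean zero, the Toeplitz determinants with symbol $\ee^F$ increase to the strong Szeg\H o limit $\ee^{Q(F)}$ \cite[Chapters 2 and 6]{Sim}. Apply this to $F=t(u+1/u)+G$. Since $\log D_n(t)=t^2+o(n^2)$ and $n\mu_\omega(G)=2t\re G_1+o(n)\|G\|_\infty$, we obtain for all $G$
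\[
\log\E\ee^{\xi(G)}\le Q(G)+\varepsilon_n\big(n^2+n\|G\|_\infty\big),\qquad 0<\varepsilon_n\to0 .
\]
With $\delta_n=\varepsilon_n^{1/4}$ this gives \eqref{eq:sharp} outside the ball.
\end{proof}

\subsection{Quadratic statistics}
For a real measure $\varsigma$ on $\T$ of total mass zero, put $\varsigma_m=\varsigma(u^m)$ and $\|\varsigma\|^2=\sum_{m\ge1}|\varsigma_m|^2/m=-\frac12\mk_0(\varsigma,\varsigma)$.

\begin{prop}\label{prop:quadratic}
Let $L_n$ be holomorphic on a fixed neighborhood of $\T^2$ and converge uniformly there to $L$. Suppose that for some $\eta\in(0,1)$,
\begin{equation}\label{eq:coercive}
\re L(\varsigma,\varsigma)\le(1-\eta)\|\varsigma\|^2
\end{equation}
whenever the density of $\varsigma$ is a real trigonometric polynomial of mean zero. Then $\E\ee^{L_n(\xi,\xi)}$ converges to a finite limit $Z(L)$, which is the same for all critical sequences.
\end{prop}

\begin{proof}
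Let $\xi^{(d)}$ be the Fourier truncation of $\xi$ to the modes $|m|\le d$. The Fourier coefficients of $L_n$ decay exponentially, uniformly in $n$. So there is $c>0$ such that, for every $\delta>0$ and all large $d$ and $n$,
\[
|L_n(\xi,\xi)-L(\xi^{(d)},\xi^{(d)})|\le\delta W,\qquad W=\sum_{m\ge1}\ee^{-cm}|\xi_m|^2 .
\]
By \eqref{eq:subg}, Lemma~\ref{lem:mean} and Jensen's inequality, $\E\ee^{c'W}$ is bounded for some $c'>0$. By Lemma~\ref{lem:laplace}, $(\xi_1,\dots,\xi_d)$ converges in law to independent complex Gaussians with variances $1,\dots,d$. Hence $L_n(\xi,\xi)$ converges in law, to a limit that depends only on $L$.

It remains to prove uniform integrability. Choose $p>1$ with $a=p^2(1-\eta)<1$. We have $\ee^{a\|\xi^{(d)}\|^2}=C\int\ee^{\xi(G)-Q(G)/a}\dd G$, the integral being over real $G$ of mean zero and degree at most $d$. By \eqref{eq:sharp} its expectation stays bounded as $n\to\infty$. With $p'$ conjugate to $p$, H\"older's inequality and \eqref{eq:coercive} give
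\[
\E\big|\ee^{L_n(\xi,\xi)}\big|^p\le\big(\E\ee^{a\|\xi^{(d)}\|^2}\big)^{1/p}\big(\E\ee^{pp'\delta W}\big)^{1/p'} .
\]
Take $\delta=c'/(pp')$ and then fix $d$ large.
\end{proof}

\section{Construction of the transport map}\label{sec:transport}

Throughout, $\alpha=1-x$. It will be the ratio $n/N$ in \eqref{eq:integral}.

\subsection{Potentials on admissible curves}
For distinct points $z,z'$ of an admissible curve $\gamma$, the ratio $z/z'$ is not a positive number. We may therefore define, with principal branches,
\[
\mk_q(z,z')=\log(1-z/z')+\log(1-z'/z)-\log(1-qz/z')-\log(1-qz'/z),
\]
and $U^\sigma(z)=\int\mk_q(z,z')\dd\sigma(z')$. Let $F_+$ be holomorphic on and inside $\gamma$, and $F_-$ on and outside $\gamma$, including at $\infty$. Cauchy's formula shows that, for any constant $c$,
\begin{equation}\label{eq:potential}
\sigma=\frac{\dd(c\log z+F_++F_-)}{2\pi\ii}\quad\Longrightarrow\quad U^\sigma(z)=-F_+(z)+F_+(qz)+F_-(z)-F_-(z/q).
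\end{equation}
Up to a constant, $S_x=\alpha\log z+V_+-V_-$. So the complex measure $\sigma_x=\dd S_x/(2\pi\ii)$ on $\gamma$ has mass $\alpha$ and
\begin{equation}\label{eq:sigmax}
U^{\sigma_x}=-V .
\end{equation}
If $f:\T\to\gamma$ is an orientation-preserving analytic diffeomorphism, define
\[
2L_f(u,v)=\mk_q(f(u),f(v))-\mk_0(u,v).
\]
Transversality means that $\re(uf'/f)>0$. Hence $L_f$ is continuous across the diagonal, where it equals $\log\frac{uf'(u)}{(1-q)f(u)}$. It extends holomorphically near $\T^2$, because
\begin{equation}\label{eq:expL}
\ee^{2L_f(u,v)}=\frac{uv}{f(u)f(v)}\Big(\frac{f(u)-f(v)}{u-v}\Big)^2\Big(1-q\frac{f(u)}{f(v)}\Big)^{-1}\Big(1-q\frac{f(v)}{f(u)}\Big)^{-1}.
\end{equation}

\subsection{The critical curve}
Fix $\nu_0\in(\kappa,1/\kappa)$. In this subsection $\nu=\nu_0$ and $\alpha_0=1-\ma$.

\begin{lemma}\label{lem:curve}
There are an admissible curve $\gamma_0$ and an orientation-preserving analytic diffeomorphism $f_0:\T\to\gamma_0$ that pushes $\alpha_0\mu_0$ forward to $\sigma_\ma$. The map $f_0$ commutes with conjugation, $f_0(-1)=z_c$, and $b:=(uf_0'/f_0)(-1)=(\alpha_0/2)^{1/3}/\mc$.
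\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:double}
zS_\ma'(z)=\frac{\ma\,(1-z/z_c)^2}{(z-1)(1-\kappa z)} .
\end{equation}
The function $H=\re S_\ma-\re S_\ma(z_c)$ tends to $+\infty$ at $0$ and $1/\kappa$, and to $-\infty$ at $1$ and $\infty$. Elsewhere it is harmonic, with $z_c$ as its only critical point. Its real zeros are $z_c$ and one simple zero in each of $(0,1)$, $(1,1/\kappa)$ and $(1/\kappa,\infty)$.

Three arcs of $\{H=0\}$ leave $z_c$ into the upper half-plane, the middle one vertically. They cannot meet, and by the maximum principle they cannot return to $z_c$. So they end, vertically, at the three positive zeros, and the middle arc ends in $(1,1/\kappa)$.

Every ray from $0$ into the upper half-plane meets all three arcs. On such a ray the argument of \eqref{eq:double} is $\pi-\theta_1-\theta_2$, where $\theta_1,\theta_2$ are the angles under which $[z_c,1]$ and $[z_c,1/\kappa]$ are seen from $z$. Both angles decrease strictly from $\pi$ to $0$. So the radial derivative of $H$ has exactly two zeros on the ray, and signs $-,+,-$. It follows that $H$ has exactly three zeros on the ray, and that its radial derivative is positive at the middle one.

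The middle arc and its reflection thus form an admissible curve $\gamma_0$. It is analytic at $z_c$ because $S_\ma-S_\ma(z_c)$ is the cube of a local coordinate. By the Cauchy--Riemann equations, $\sigma_\ma$ is a positive measure on $\gamma_0$ whose density vanishes only at $z_c$. Near that point, with $z=z_c\ee^{\ii\phi}$ and $u=-\ee^{\ii\theta}$,
\[
2\pi\,\dd\sigma_\ma=(\mc^3\phi^2+O(\phi^3))\,\dd\phi,\qquad2\pi\alpha_0\,\dd\mu_0=\alpha_0(1-\cos\theta)\,\dd\theta .
\]
Let $f_0$ be the monotone rearrangement with $f_0(-1)=z_c$. Taking cube roots of the two distribution functions shows that $f_0$ is analytic at $-1$ as well, with $\mc^3b^3=\alpha_0/2$.
\end{proof}

\begin{lemma}\label{lem:coercive}
The kernel $L_{f_0}$ satisfies \eqref{eq:coercive}.
\end{lemma}

\begin{proof}
Let $\sigma$ be the image of $\varsigma$ under $f_0$, and $\sigma^q$ the image of $\sigma$ under $z\mapsto qz$. The logarithmic energy $I(\sigma)=-\iint\log|z-z'|\dd\sigma\dd\sigma$ is dilation invariant on measures of mass zero. Since $\re\mk_q=2\log|z-z'|-\log|z-qz'|-\log|qz-z'|$,
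\[
\|\varsigma\|^2-\re L_{f_0}(\varsigma,\varsigma)=-\tfrac12\re\mk_q(\sigma,\sigma)=\tfrac12I(\sigma-\sigma^q).
\]
The curves $\gamma_0$ and $q\gamma_0$ are disjoint. Take a smooth radial cutoff $\varrho$ that equals $1$ near $\T$ and is supported in a thin annulus, on which $f_0$ is conformal and avoids $q\gamma_0$. Define $F$, extended by zero, through
\[
F(f_0(r\ee^{\ii\theta}))=\varrho(r)\sum_{m\ne0}\frac{\overline{\varsigma_m}}{|m|}\min(r,1/r)^{|m|}\ee^{\ii m\theta}.
\]
Then $(\sigma-\sigma^q)(F)=2\|\varsigma\|^2$, and $\int|\nabla F|^2\le C\|\varsigma\|^2$ by conformal invariance. Green's formula and the Cauchy--Schwarz inequality give $((\sigma-\sigma^q)(F))^2\le\frac1{2\pi}I(\sigma-\sigma^q)\int|\nabla F|^2$. Hence $I(\sigma-\sigma^q)\ge c\|\varsigma\|^2$.
\end{proof}

\subsection{Opening the gap}

\begin{prop}\label{prop:transport}
For real $(x,\nu)$ near $(\ma(\nu_0),\nu_0)$ there are a real number $\omega$ and a conformal map $f$ of a fixed annulus around $\T$, both analytic in $(x,\nu)$, with the following properties.
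\begin{enumerate}
\item[(i)] The curve $\gamma=f(\T)$ is admissible, $f$ commutes with conjugation, and $f=f_0$ at $(\ma(\nu_0),\nu_0)$.
\item[(ii)] If $x=\ma(\nu)$, then $\omega=0$, $f(-1)=z_c$ and $\alpha f_*\mu_0=\sigma_x$. As $(x,\nu)\to(\ma(\nu_0),\nu_0)$,
\begin{equation}\label{eq:omega}
\omega=(1+o(1))\frac{x-\ma(\nu)}{2^{1/3}\alpha^{2/3}\mc}.
\end{equation}
\item[(iii)] If $x\ge\ma(\nu)$ and $g=1/(1-\omega)$, then
\begin{equation}\label{eq:transport}
2\alpha\int L_f(u,v)\,\dd\mu_\omega(v)+V(f(u))-\alpha g\re u\quad\text{is constant on all of }\T .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be an annulus around $\T$ so thin that $f_0$ is conformal near $\overline A$, maps the concentric circles of $\overline A$ to admissible curves, and has $L_{f_0}$ holomorphic near $\overline A\times\overline A$. Let $A'$ be a strictly thinner annulus, and $\mathcal A$ the Banach space of bounded holomorphic functions on $A$. We seek $f=f_0\ee^\psi$ with $\psi\in\mathcal A$ small. Then $f$ is conformal on $A'$ and $f(\T)$ is admissible. By \eqref{eq:expL}, $L_f$ is bounded and holomorphic on $A\times A'$, and depends holomorphically on $\psi$.

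Let $\tilde\mu_\omega=(1+g\re u)\frac{\dd u}{2\pi\ii u}$. Then $\alpha\tilde\mu_\omega-f^*\sigma_x=\dd P/(2\pi\ii)$, where
\[
P=\frac{\alpha g}2\Big(u-\frac1u\Big)-\alpha\log\frac{f(u)}u-V_+\circ f+V_-\circ f\in\mathcal A .
\]
Use \eqref{eq:sigmax} and the identity $\int\mk_0(u,v)\dd\tilde\mu_\omega(v)=-g\re u$. The function in \eqref{eq:transport} becomes
\[
\mathcal T=\mathcal K_fP+2\alpha\int L_f(\cdot,v)\,\dd(\mu_\omega-\tilde\mu_\omega)(v),\qquad\mathcal K_fP=\frac1{2\pi\ii}\int_\T(\mk_0+2L_f)(\cdot,v)\,\dd P(v).
\]
The $\mk_0$ part of $\mathcal K_f$ only changes the signs of the positive Laurent coefficients. So $\mathcal K_f$ is a bounded operator on $\mathcal A/\C$, holomorphic in $\psi$. By \eqref{eq:yomega} and \eqref{eq:moments}, for each $r<1$ the $m$-th moment of $\mu_\omega-\tilde\mu_\omega$ is holomorphic in $\omega$ on a disc about $0$ independent of $m$, and is $O(\omega^2r^{-|m|})$ there. Therefore $\mathcal T$ extends to a holomorphic map of $(\psi,\omega,x,\nu)$ with values in $\mathcal A/\C$, and its second term is $O(\omega^2)$.

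At the base point $(0,0,\ma(\nu_0),\nu_0)$, the function $P$ is constant by Lemma~\ref{lem:curve}. Hence there $\mathcal T=0$ and $D\mathcal T=\mathcal K_{f_0}\circ DP$.

\smallskip\noindent\emph{The operator $\mathcal K_{f_0}$ is invertible.} In the variable $z=f_0(u)$, an element of $\mathcal A/\C$ splits uniquely and boundedly as $F_++F_-$. Here $F_+$ is holomorphic inside the outer boundary of $f_0(A)$ and vanishes at $0$, and $F_-$ is holomorphic outside the inner boundary and vanishes at $\infty$. The operator acts by \eqref{eq:potential}. The two domains are preserved by $z\mapsto qz$ and by $z\mapsto z/q$, respectively. So the inverse sends $F_++F_-$ to $\sum_{j\ge0}(F_-(q^{-j}z)-F_+(q^jz))$.

\smallskip\noindent\emph{The derivative of $P$.} At fixed $\nu$,
\[
DP(\dot\psi,\dot\omega,\dot x)=-(\Lambda\circ f_0-\ma)\dot\psi+\frac{\alpha_0\dot\omega-\dot x}2\Big(u-\frac1u\Big)+\dot x\log\frac{f_0(u)}u .
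\]
By \eqref{eq:double}, the only zero of $\Lambda\circ f_0-\ma$ in $\overline A$ is a double zero at $-1$. The first term therefore maps $\mathcal A$ bijectively onto the hyperplane $\{F'(-1)=0\}$ of $\mathcal A/\C$. Moreover
\begin{equation}\label{eq:transversal}
u\partial_uDP\big|_{u=-1}=-\alpha_0\dot\omega+b\dot x .
\end{equation}
So $(\dot\psi,\dot\omega)\mapsto DP(\dot\psi,\dot\omega,0)$ is an isomorphism from $\mathcal A\times\C$ onto $\mathcal A/\C$.

\smallskip
The implicit function theorem now gives a unique small solution $(\psi,\omega)$ of $\mathcal T=0$, analytic in $(x,\nu)$. For real parameters, uniqueness forces $\omega\in\mathbb R$ and $\psi(\bar u)=\overline{\psi(u)}$. By \eqref{eq:transversal}, $\partial_x\omega=b/\alpha_0>0$ at the base point, so $\omega$ vanishes at exactly one nearby $x$ for each $\nu$ near $\nu_0$. At that point $\mathcal K_fP=0$. As $\mathcal K_f$ is still invertible, $P$ is constant, that is, $\alpha f_*\mu_0=\sigma_x$. Then $\Lambda-x$ has a double zero at $f(-1)<0$, which forces $f(-1)=z_c$ and $x=\ma(\nu)$. The value of $b$ gives \eqref{eq:omega}.
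\end{proof}

\section{Analysis of the rate function}\label{sec:rate}

For $x\ge\ma$ as in Proposition~\ref{prop:transport}, let $\sigma=\alpha f_*\mu_\omega$ and $\mathcal E(\sigma)=\frac12\mk_q(\sigma,\sigma)+\sigma(V)$. Define
\begin{equation}\label{eq:Phi}
\Phi(x)=\nu\log\frac{1-q\kappa}{1-\kappa}-\mathcal E(\sigma).
\end{equation}
This is real by conjugation symmetry. It extends analytically in $(x,\nu)$ across $x=\ma$, because
\begin{equation}\label{eq:energy}
\mathcal E(\sigma)=\alpha^2E_0(g)-\alpha^2g\mu_\omega(\re u)+\alpha^2L_f(\mu_\omega,\mu_\omega)+\alpha\mu_\omega(V\circ f).
\end{equation}
We identify $\Phi$ with $\Phi_-$ in Section~\ref{sec:final}.

\begin{prop}\label{prop:rate}
The function $\Phi$ has the expansion \eqref{eq:expansion}.
\end{prop}

\begin{proof}
At $x=\ma$ we have $\sigma=\sigma_\ma$. By \eqref{eq:sigmax}, and by Laurent expansion on a circle,
\[
\mathcal E(\sigma_\ma)=\tfrac12\sigma_\ma(V)=\nu\sum_{m\ge1}(1-q^m)\frac{\kappa^m}m .
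\]
So $\Phi(\ma)=0$. Now let $x>\ma$. By \eqref{eq:transport} and the equilibrium property of $\mu_\omega$, the function $U^\sigma+V=U^{\sigma-\sigma_x}$ equals a constant $\mathfrak l$ on the support of $\sigma$. Consider the first variations of $\mathcal E(\alpha f_*\mu_\omega)$. The one in $f$ integrates the tangential derivative of $U^\sigma+V$ over the support, and vanishes. The one in $\omega$ integrates $\mathfrak l$ against $\partial_\omega\mu_\omega$, which has mass zero, and vanishes too. The one in $\alpha$ is $\mathfrak l$. Hence $\Phi'(x)=\mathfrak l$.

\smallskip\noindent\emph{Step 1. A local equation.}
Define $y$ on $f(A')$ by $f^*(y\,\dd z/z)=\alpha y_\omega\,\dd u/u$. It is holomorphic off the image $\Gamma$ of the gap, and its boundary values on the two sides of $\Gamma$ are opposite. So, on test functions holomorphic near $\gamma$, the measure $\sigma$ is the average of $y\frac{\dd z}{2\pi\ii z}$ over two contours, one just inside and one just outside $\gamma$. Let $\oint_\Gamma$ denote integration over a small loop around $\Gamma$, write $z=z_c\ee^v$, and set
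\[
w(z)=\frac1{2\pi\ii}\oint_\Gamma\frac{z\,y(z')}{z-z'}\frac{\dd z'}{z'},\qquad\mathsf A=\frac1{2\pi\ii}\oint_\Gamma v\,y\,\dd v .
\]
By \eqref{eq:yomega}, the residues of $y_\omega\,\dd u/u$ at $0$ and $\infty$ are $1$ and $-1$, so $\oint_\Gamma y\,\dd v=0$. Thus $w$ is holomorphic off $\Gamma$ and vanishes at $0$ and $\infty$, while $y-w$ is holomorphic across $\Gamma$. Since $\sigma$ and $\sigma_x$ have the same mass,
\[
y=\Lambda-x+w+F_++F_-,
\]
with $F_\pm$ as in \eqref{eq:potential} and $F_+(0)=F_-(\infty)=0$. Put $G_\pm=F_\pm+w/2$. Cauchy's formula shows that $\int\frac z{z'-z}\dd(\sigma-\sigma_x)(z')=G_+(z)$ inside $\gamma$, and $\int\frac{z'}{z-z'}\dd(\sigma-\sigma_x)(z')=G_-(z)$ outside. So for $z$ in the support of $\sigma$, integrating along the ray,
\begin{equation}\label{eq:ell}
\mathfrak l=-\int_{qz}^zG_+(z')\frac{\dd z'}{z'}-\int_z^{z/q}G_-(z')\frac{\dd z'}{z'} .
\end{equation}
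Differentiation in $z$ gives $F_+(z)-G_+(qz)=F_-(z)-G_-(z/q)$. The left side is holomorphic on and inside $\gamma$, and the right side on and outside $\gamma$. By Liouville's theorem both vanish. Iterating, $G_\pm(z)=\frac12\sum_{j\ge0}w(q^{\pm j}z)$. We take $z>0$ in \eqref{eq:ell} and obtain
\begin{equation}\label{eq:local}
y(z)=\Lambda(z)-x+w(z)+\frac12\sum_{j\ne0}w(q^jz),\qquad\Phi'(x)=-\frac12\int_0^\infty w(z)\frac{\dd z}z=\frac{\mathsf A}2 .
\end{equation}

\smallskip\noindent\emph{Step 2. The regular part of $y$.}
By Proposition~\ref{prop:transport}(ii), $f(-1)=z_c+O(\omega)$. Pull back to the variable $u$ and use \eqref{eq:yomega}. This gives $\mathsf A=O(\omega^2)$ and, for $F$ bounded and holomorphic on a fixed disc about $v=0$,
\[
\frac1{2\pi\ii}\oint_\Gamma F(v)\,y\,\dd v=\mathsf AF'(0)+O(\omega^3\|F\|_\infty).
\]
Regard $y$ as a function of $v$ and let $J(v)=y(v)-\frac1{2\pi\ii}\oint_\Gamma\frac{y(v')\dd v'}{v-v'}$. It is holomorphic on a fixed disc about $0$, where \eqref{eq:local} gives $J=\varphi-x+\mathsf A\Theta+O(\omega^3)$ with
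\[
\Theta(v)=\frac1{4\sinh^2(v/2)}-\frac1{v^2}+\frac12\sum_{j\ne0}\frac1{4\sinh^2((v+j\log q)/2)} .
\]
Note that $\Theta(0)=-\frac1{12}+\sum_{j\ge1}q^j/(1-q^j)^2$.

\smallskip\noindent\emph{Step 3. The endpoints.}
Write the endpoints of $\Gamma$ as $v_0\pm2\ii\sqrt r$, where $v_0,r=O(\omega)$. Then $y$ is a holomorphic function times $((v-v_0)^2+4r)^{1/2}$. Substitute $v=v_0+s-r/s$ and expand $J=\sum_jJ_js^j$. Under $s\mapsto-r/s$ the function $J$ is invariant and $y$ changes sign, while $y-J=\mathsf As^{-2}+O(s^{-3})$ at infinity. Comparing the coefficients of $s^0,s^{-1},s^{-2}$ gives
\[
J_0=0,\qquad J_1=0,\qquad\mathsf A=-2r^2J_2 .
\]
With derivatives taken at $v_0$, Taylor's formula gives
\[
J_0=J-rJ''+\tfrac{r^2}4J^{(4)}+O(r^3),\quad J_1=J'-\tfrac r2J'''+O(r^2),\quad J_2=\tfrac12J''-\tfrac r6J^{(4)}+O(r^2).
\]
Insert \eqref{eq:taylor} and put $\mathsf D=\frac98\varphi_3^2+\varphi_4$. The equation $J_1=0$ gives $v_0=-\frac32\varphi_3r+O(\omega^2)$. The other two then become
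\[
x-\ma-\mathsf A\Theta(0)=\mc^3(2r+6\mathsf Dr^2)+O(\omega^3),\qquad\mathsf A=2\mc^3r^2(1+4\mathsf Dr)+O(\omega^4).
\]
Eliminating $r$,
\[
\Phi'(x)=\frac{\mathsf A}2=\frac{(x-\ma)^2}{4\mc^3}-\big(\Theta(0)+\mathsf D\big)\frac{(x-\ma)^3}{4\mc^6}+O\big((x-\ma)^4\big).
\]
By \eqref{eq:taylor} and \eqref{eq:d}, $-\Theta(0)-\mathsf D=\md$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:final}

Fix $\nu_0\in K$. Consider a sequence $(M,N,k)$ with $N\to\infty$, $\nu\to\nu_0$ and $0\le x-\ma\to0$. Take $f$ and $\omega$ from Proposition~\ref{prop:transport}, and set $n=N-k=\alpha N$ and $t=ng/2$. By \eqref{eq:omega},
\begin{equation}\label{eq:scale}
n^{2/3}\omega=(1+o(1))\,2^{-1/3}\mh .
\end{equation}
So $(n,t)$ is critical whenever $\mh\to0$ or $\mh\to\infty$.

\smallskip\noindent\emph{Step 1. Change of variables.}
Use $\gamma=f(\T)$ in \eqref{eq:integral} and substitute $z_j=f(u_j)$. The diagonal values of $L_f$ account for the Jacobian. With respect to $\prod_j\frac{\dd u_j}{2\pi\ii u_j}$, the integrand becomes
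\[
\prod_{i<j}|u_i-u_j|^2\prod_j\ee^{2t\re u_j}\cdot\exp\Big(\sum_{i,j}L_f(u_i,u_j)+N\sum_j\big(V(f(u_j))-\alpha g\re u_j\big)\Big).
\]
Insert $\sum_j\delta_{u_j}=n\mu_\omega+\xi$ in the last exponent. The terms linear in $\xi$ vanish by \eqref{eq:transport}, since $\xi$ has mass zero. By \eqref{eq:energy}, the constant term is $N^2\mathcal E(\sigma)-n^2E_0(g)$. We obtain the exact identity
\begin{equation}\label{eq:master}
Y_n=(q;q)_\infty\,\ee^{-N^2\Phi(x)}\,\ee^{\mathcal D}\;\E\,\ee^{L_f(\xi,\xi)},
\end{equation}
with the expectation taken under \eqref{eq:GWW}. By Lemma~\ref{lem:coercive} and Proposition~\ref{prop:quadratic}, this expectation converges to the same number $Z=Z(L_{f_0})$ whether $\mh\to0$ or $\mh\to\infty$.

\smallskip\noindent\emph{Step 2. The constant.}
Take $M=\lfloor\nu_0N\rfloor$ and $k=\lceil\ma N\rceil$. Then $\mh\to0$, and $N^2\Phi(x)\to0$ by Proposition~\ref{prop:rate}. Both $Y_n$ and $\ee^{\mathcal D}$ tend to $F_{\rm GUE}(0)$, by \eqref{eq:BCG} and \eqref{eq:BDJ}. Hence $(q;q)_\infty Z=1$. For any sequence with $\mh\to\infty$, Lemma~\ref{lem:D}, \eqref{eq:scale} and \eqref{eq:master} now give
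\begin{equation}\label{eq:Yn}
Y_n\sim2^{1/24}\ee^{\zeta'(-1)}\,\mh^{-1/8}\,\ee^{-N^2\Phi(x)} .
\end{equation}

\smallskip\noindent\emph{Step 3. Removing the shift.}
Still with $\mh\to\infty$, apply \eqref{eq:Yn} also at $k+j$ for a fixed $j$. Since $\Phi''(\ma)=0$, we get $Y_{n-j}/Y_n=\ee^{-jN\Phi'(x)}+o(1)$. Moreover $0\le Y_{n-j}\le Y_n$ for all $j$, and $\sum_j|e_j|<\infty$. So \eqref{eq:invert} and \eqref{eq:euler} yield
\[
\frac{\P(\hf\ge k)}{Y_n}=\frac{(q\ee^{-N\Phi'(x)};q)_\infty}{(q;q)_\infty}+o(1).
\]
The main term is at least $1$. Thus \eqref{eq:lower} holds with $\Phi$ in place of $\Phi_-$, and $\mathsf R\to0$, along every sequence with $\nu\to\nu_0$, $\mh\to\infty$ and $\mh=o(N^{2/3})$.

\smallskip\noindent\emph{Step 4. Conclusion.}
It follows that $|\mathsf R|\le\frac12$ whenever $(x,\nu)$ lies in some neighborhood of $(\ma(\nu_0),\nu_0)$ and $\mh$ is large enough. Fix such a point with $x>\ma(\nu)$ and let $N\to\infty$. Comparison with \eqref{eq:Phiminus} shows that $\Phi=\Phi_-$ there. So $\Phi_-$ extends analytically across $\ma$, and Proposition~\ref{prop:rate} gives \eqref{eq:expansion}, uniformly on $K$ by compactness.

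Finally, suppose that \eqref{eq:lower} fails for some $\varepsilon>0$ and every $\mh_0$. Then there is a sequence with $\mh\to\infty$, $\mh=o(N^{2/3})$ and $|\mathsf R|>\varepsilon$. Along a subsequence $\nu$ converges to some $\nu_0\in K$, which contradicts Step 3. \qed

\end{document}
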